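\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,euscript}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{{\gt g}}
\newcommand{\h}{{\gt h}}
\newcommand{\rr}{{\gt r}}
\newcommand{\be}{{\gt b}}
\newcommand{\ut}{{\gt u}}
\newcommand{\te}{{\gt t}}
\newcommand{\p}{{\gt p}}
\newcommand{\q}{{\gt q}}
\newcommand{\el}{{\gt l}}
\newcommand{\ma}{{\gt m}}
\newcommand{\n}{{\gt n}}
\newcommand{\ah}{{\gt a}}
\newcommand{\es}{{\gt s}}
\newcommand{\z}{{\gt z}}
\newcommand{\gS}{{\EuScript S}}
\newcommand{\gZ}{{\EuScript Z}}
\newcommand{\gA}{{\EuScript A}}
\newcommand{\gK}{{\EuScript K}}
\newcommand{\gC}{{\EuScript C}}
\newcommand{\gF}{{\EuScript F}}
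\newcommand{\gM}{{\EuScript M}}
\newcommand{\tZ}{\widetilde{\gZ}}
\newcommand{\cz}{{\mathcal Z}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bbk}{\Bbbk}
\newcommand{\nil}{{\sf nil}}
\newcommand{\sing}{{\sf sing}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Cone}{Cone}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Completeness and maximality for $2$-splittings]
{Completeness and maximality of the Poisson-commutative subalgebras associated with $2$-splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a semisimple Lie algebra $\g$ be the vector space direct sum of two spherical subalgebras $\h$ and $\rr$, and let $\gZ_{\langle\h,\rr\rangle}\subset\gS(\g)$ be the Poisson-commutative subalgebra of Panyushev and Yakimova. We prove that it is complete on every coadjoint orbit, regular or not, and that it is maximal Poisson-commutative whenever it is polynomial. It is polynomial if $\h^\perp$ and $\rr^\perp$ contain regular elements. This confirms the expected maximality for involutions of maximal rank. For simple $\g$, all the algebras $\gZ_{\langle\h,\rr\rangle}$ are polynomial, or equivalently all are maximal, if and only if the Dynkin diagram of $\g$ does not contain $\mathsf D_5$.
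\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

We work over an algebraically closed field $\bbk$ of characteristic zero. Let $G$ be a connected semisimple group of rank $l$ with Lie algebra $\g=\ut\oplus\te\oplus\ut_-$, and put $\be=\te\oplus\ut$. A subalgebra of $\gS(\g)=\bbk[\g^*]$ is \emph{Poisson-commutative} (a {\sf PC}-subalgebra) if the Lie--Poisson bracket vanishes on it. Its transcendence degree is then at most $\bb(\g)=\dim\be$. Its restriction to a coadjoint orbit $\co$ has transcendence degree at most $\frac12\dim\co$, and in case of equality the subalgebra is \emph{complete on} $\co$.

A \emph{$2$-splitting} is a decomposition $\g=\h\oplus\rr$ in which $\h$ and $\rr$ are the Lie algebras of closed connected subgroups $H$ and $R$. Panyushev and Yakimova~\cite{PY21} attach to it a pencil of Poisson brackets, and thereby a {\sf PC}-subalgebra $\gZ=\gZ_{\langle\h,\rr\rangle}$. The splitting is \emph{non-degenerate} if $H$ and $R$ are spherical, and this is precisely the case in which $\trdeg\gZ=\bb(\g)$, see~\cite{PY21,PY26}. It follows that $\gZ$ is then complete on generic orbits. The principal result of~\cite{PY21} concerns one splitting: $\gZ_{\langle\be,\ut_-\rangle}$ is a polynomial ring, a maximal {\sf PC}-subalgebra, and complete on all regular orbits. Polynomiality is also proved there for the Manin triple and for $\g=\be\oplus\g_0$, where $\g_0$ is fixed by an involution of maximal rank. The maximality of $\gZ_{\langle\be,\g_0\rangle}$ is obtained for $\gt{sl}_n$ and predicted in general.

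The sequel~\cite{PY26} shows that $\gZ$ is polynomial if the Poisson centres of the two contractions in the pencil are polynomial and, in addition, either $\h$ and $\rr$ have a common good generating system or the ranks $r_1,r_2$ of $G/H$ and $G/R$ add up to $l$. It is suggested in~\cite[Remark~3.7]{PY26} that $r_1+r_2=l$ always holds.

These results lead to the question whether the three properties of $\gZ_{\langle\be,\ut_-\rangle}$ are shared by all non-degenerate $2$-splittings, and whether the regularity of the orbit matters. We answer it as follows.

1) For \textbf{every} non-degenerate $2$-splitting, $\gZ$ is complete on \textbf{every} coadjoint orbit $\co$. Moreover, all non-empty level sets of $\gZ$ in $\co$ have pure dimension $\frac12\dim\co$ (Theorem~\ref{thm:complete}).

2) The algebra $\gZ$ is always finitely generated. It lies in a unique maximal {\sf PC}-subalgebra, which is factorial and finite over $\gZ$ (Proposition~\ref{prop:closure}). If $\gZ$ is polynomial, then it is itself maximal and $\gS(\g)$ is a free $\gZ$-module (Theorem~\ref{thm:max}).

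3) If $r_1+r_2=l$, then $\gZ$ is polynomial and maximal, with no hypothesis on the contractions (Theorem~\ref{thm:regular}). This settles the case of $\gZ_{\langle\be,\g_0\rangle}$. It also covers all horospherical splittings and all involutions whose $(-1)$-eigenspace contains a regular element.

4) If $\g$ is of type $\mathsf A_l$, $\mathsf B_l$, $\mathsf C_l$, $\mathsf D_4$, $\mathsf F_4$, or $\mathsf G_2$, then $\gZ$ is polynomial and maximal for every non-degenerate $2$-splitting (Theorem~\ref{thm:ABC}), although $r_1+r_2$ can exceed $l$. Each of the remaining simple Lie algebras has a non-degenerate $2$-splitting for which $\gZ$ is neither polynomial nor maximal (Theorem~\ref{thm:DE}).

The starting point is that the nullcone of $\gZ$ is isotropic. Our proof adapts Ginzburg's argument for the global nilpotent cone~\cite{Gi}, see also~\cite{BKV}. Sphericity enters through the finiteness of the number of orbits in the flag variety. For earlier work on non-regular orbits, concerning Mishchenko--Fomenko and Gelfand--Tsetlin subalgebras, see~\cite{PY20}. The facts on spherical subgroups that we use are found in~\cite{Kn,Ti}.

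\section{Preliminaries on $2$-splittings and spherical subgroups}\label{sect:prelim}

We identify $\g^*$ with $\g$ by the Killing form $(\,,\,)$, so that differentials of functions are elements of $\g$. Let $F_1,\dots,F_l$ be homogeneous generators of $\gS(\g)^\g$ of degrees $d_1\le\dots\le d_l$. Then $\sum d_j=\bb(\g)$, and the $d_xF_j$ form a basis of $\g^x$ if $x$ is regular~\cite{Ko63}. Throughout, $\g=\h\oplus\rr$ is a non-degenerate $2$-splitting.

\subsection{The pencil}
Put $V_1=\h^\perp$ and $V_2=\rr^\perp$, and write $\xi=\xi_1+\xi_2$ according to $\g=V_1\oplus V_2$. The Lie--Poisson brackets $\{\,,\,\}_0$ and $\{\,,\,\}_\infty$ of the contractions $\g_{(0)}=\h\ltimes\rr^{\sf ab}$ and $\g_{(\infty)}=\rr\ltimes\h^{\sf ab}$ add up to the bracket of $\g$. Let $\cz_t$ be the centre of $\{\,,\,\}_t=\{\,,\,\}_0+t\{\,,\,\}_\infty$. By definition, $\gZ$ is generated by all $\cz_t$ with $t\in\mathbb P^1$. For $x,y\in\g$, expand
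\[
F_j(x+ty)=\textstyle\sum_k F_{j,k}(x,y)\,t^k .
\]
We also write $F_{j,k}$ for the element $\xi\mapsto F_{j,k}(\xi_1,\xi_2)$ of $\gS(\g)$. Let $\gZ_\times$ be the algebra generated by these elements. The following is proved in~\cite[Sect.~3]{PY21} and \cite[Lemmas~2.5 and~3.9]{PY26}.

\begin{itemize}
\item[(Z1)] $\gZ$ is generated by $\gZ_\times$, $\cz_0$, $\cz_\infty$. It is commutative for all brackets $\{\,,\,\}_t$, and $\trdeg\gZ_\times=\bb(\g)$.
\item[(Z2)] We have $\dim d_\xi\gZ=\bb(\g)$ for all $\xi$ outside the union of $\g^*_{(0),\sing}$, $\g^*_{(\infty),\sing}$, and a closed subset of codimension at least $2$. Here `$\sing$' denotes the union of the coadjoint orbits of non-maximal dimension.
\item[(Z3)] For homogeneous $F\in\gS(\g)^\g$, let $F^\bullet$ be its nonzero component of lowest degree in $\xi_2$. These elements generate a subalgebra $\cz^\bullet\subset\cz_0\cap\gZ_\times$, and $\cz_0$ is algebraic over $\cz^\bullet$.
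\end{itemize}

For $p\in\cz_0$ and $x\in V_1$, define $p_x\in\gS(\g)$ by $p_x(y)=p(x+y_2)$. We have $\g_{(0)}^*=V_1\times\g/V_1$. The group $H$ acts here diagonally, and the abelian normal subgroup acts by $(x,y)\mapsto(x,y+[v,x])$, $v\in\g$. Since $(V_1+[\g,x])^\perp=\h^x$, it follows that
\begin{equation}\label{eq:px}
(x,y)\mapsto p_x(y)\ \text{ is $H$-invariant on $V_1\times\g$, \ and }\ p_x\in\gS(\h^x)^{H^x}.
\end{equation}

\subsection{Coisotropy representations}
A spherical subgroup has finitely many orbits in the flag variety $\cB$ of $G$, see~\cite{Br,Vi}. We also need the following results of Knop~\cite[\S\S\,5--8]{Kn}, cf.~\cite[\S\S\,8, 22]{Ti} and \cite[Remark~2.3]{PY21}. Let $r$ be the rank of $G/H$. There are a parabolic subgroup $P$, with Levi decomposition $\p=\el\oplus\p^\nil$, and an $r$-dimensional torus $A$ with $\ah\subset\z(\el)$, such that:

\begin{itemize}
\item[(K1)] $\dim G/H=r+\dim\p^\nil$ and $\overline{G{\cdot}V_1}=G{\cdot}(\ah+\p^\nil)$.
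\item[(K2)] $\bbk[V_1]^H$ is a polynomial ring in $r$ variables with quotient field $\bbk(V_1)^H$, and $V_1\to\Spec\bbk[V_1]^H$ is equidimensional.
\item[(K3)] Let $x\in V_1$ be generic, with Jordan decomposition $x=a+n$. After conjugating $(P,A)$, we have $a\in\ah$, the group $M=G^a$ is the centraliser of $A$, the orbit of $n$ under $Q=P\cap M$ is dense in $\q^\nil$, and $Q^n=A{\cdot}H^x$.
\end{itemize}

We attach the subscript $1$ to these data for $H$, and the subscript $2$ to those for $R$. Let $n_i$ be the number of positive roots of $\el_i$. Then (K1) gives
\begin{equation}\label{eq:ranks}
r_1+r_2=l+n_1+n_2 .
\end{equation}
By (K3), $n_i=0$ if and only if $V_i$ contains a regular element of $\g$.

Put $\gK_1=\bbk[V_1]^H\subset\cz_0$ and $\gK_2=\bbk[V_2]^R\subset\cz_\infty$. Let $\gA$ be the algebra generated by
\begin{equation}\label{eq:gens}
\text{free generators of $\gK_1$ and $\gK_2$, \ and }\ F_{j,k}\quad(1\le j\le l,\ 1\le k\le d_j-1).
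\end{equation}
Then $\gZ_\times\subset\gA\subset\gZ$. By~\eqref{eq:ranks}, the list~\eqref{eq:gens} has $\bb(\g)+n_1+n_2$ entries.

\section{Complete integrability on all coadjoint orbits}\label{sect:complete}

The common zero set of the $F_{j,k}$ is the cone
\[
\cN=\{\xi\in\g\mid s\xi_1+t\xi_2\ \text{is nilpotent for all}\ s,t\in\bbk\}.
\]
We view the points of $\cB$ as Borel subalgebras $\be'$. A nilpotent element of $\be'$ is orthogonal to $\be'$, so it defines a linear form on $T_{\be'}\cB=\g/\be'$.

\begin{lm}\label{lm:springer}
Let $Y$ be a smooth irreducible subvariety of a nilpotent orbit $\co$, and let $f\colon Y\to\cB$ be a morphism with $y\in f(y)$ for all $y$. If the $1$-form $(y,df)$ vanishes on $Y$, then $\dim Y\le\frac12\dim\co$.
\end{lm}
\begin{proof}
Fix $e\in\co$. Choose a smooth irreducible subvariety $Y'\subset G$ such that $g\mapsto g{\cdot}e$ maps $Y'$ dominantly to $Y$. Then $\beta(g)=g^{-1}f(g{\cdot}e)$ takes values in the Springer fibre $\{\be'\mid e\in\be'\}$. Pulling back our form to $Y'$, we get
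\[
0=(e,g^{-1}dg)+(e,d\beta).
\]
Pairing with $e$ defines a regular $1$-form on a projective resolution of $\overline{\beta(Y')}$. Such a form is closed, so $(e,d\beta)$ is closed. By the Maurer--Cartan equation, the differential of $(e,g^{-1}dg)$ is, up to sign, the pull-back of the symplectic form of $\co$. Hence $Y$ is isotropic.
\end{proof}

\begin{prop}\label{prop:null}
For each nilpotent orbit $\co$, we have $\dim(\cN\cap\co)\le\frac12\dim\co$. In particular, $\dim\cN\le\dim\g-\bb(\g)$.
\end{prop}
\begin{proof}
Let $Y$ be a smooth dense open subset of an irreducible component of $\cN\cap\co$. We regard $y_1+ty_2$, $y\in Y$, as a nilpotent element of $\g$ over the field $\bbk(Y)(t)$. By the Jacobson--Morozov theorem, it lies in the nilradical of a parabolic subalgebra defined over this field. As $G$ is split, it lies in a Borel subalgebra defined over the same field. This gives a rational map $f\colon Y\times\mathbb P^1\dashrightarrow\cB$. Its indeterminacy locus has codimension at least $2$ and does not dominate $Y$. After shrinking $Y$, the map $f$ is a morphism and
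\[
sy_1+ty_2\in f_{(s:t)}(y):=f(y,(s:t))\qquad\text{for all } y\in Y,\ (s,t)\ne(0,0).
\]
Both $H$ and $R$ have finitely many orbits in $\cB$. Shrinking $Y$ again, we may assume that $f_{(1:0)}(Y)$ lies in one $H$-orbit and $f_{(0:1)}(Y)$ lies in one $R$-orbit.

Fix $y\in Y$ and $v\in T_yY$. The function
\[
\ell(s,t)=\bigl(sy_1+ty_2,\ df_{(s:t)}(v)\bigr)
\]
is regular on $\bbk^2\setminus\{0\}$ and homogeneous of degree $1$. Hence it is linear. The vector $df_{(1:0)}(v)$ is represented by an element of $\h$, while $y_1\in\h^\perp$. Thus $\ell(1,0)=0$, and in the same way $\ell(0,1)=0$. Therefore $\ell(1,1)=0$, and Lemma~\ref{lm:springer} applies to $f_{(1:1)}$.

Finally, $\cN$ lies in a finite union of nilpotent orbits, each of dimension at most $2\dim\ut$.
\end{proof}

\begin{thm}\label{thm:complete}
For any non-degenerate $2$-splitting, $\gZ_\times$ and $\gZ$ are complete on every coadjoint orbit $\co$. All their non-empty level sets in $\co$ have pure dimension $\frac12\dim\co$.
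\end{thm}
\begin{proof}
As in~\cite{PY20,PY21}, we pass to associated cones~\cite{BoK}. For a non-empty closed subset $X\subset\g$, let $\Cone X$ be the zero set of the top-degree parts of the polynomials vanishing on $X$. Then $\dim\Cone X=\dim X$. The set $\Cone\overline\co$ is a union of nilpotent orbits of dimension at most $\dim\co$. If $X$ is a level set of $\gZ_\times$ in $\overline\co$, then $\Cone X\subset\cN\cap\Cone\overline\co$. Hence $\dim X\le\frac12\dim\co$ by Proposition~\ref{prop:null}.

It follows that $\trdeg(\gZ_\times|_\co)\ge\frac12\dim\co$, and commutativity forces equality. Consequently every component of $X$ has dimension $\frac12\dim\co$. Completeness passes to the larger algebra $\gZ$. So does the claim on level sets, because $\gZ$ is finite over $\gZ_\times$ by Proposition~\ref{prop:closure} below.
\end{proof}

\begin{rmk}
Theorem~\ref{thm:complete} gives a case-free proof of Elashvili's formula $\ind\g^\xi=l$, which was established with the help of classification in~\cite{Ya,dG,CM}. The passage from completeness to the index follows Bolsinov~\cite{Bo}.

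Let $\g$ be simple, $(\h,\rr)=(\be,\ut_-)$, and $\xi$ a generic point of a nonzero orbit. The orbit spans $\g$, so $\xi_2\in\te\oplus\ut_-$ is regular. Hence a generic form in the pencil $\pi_t(u,v)=\{u,v\}_t(\xi)$ on $\g$ has corank $l$. In the Jordan--Kronecker decomposition~\cite{Th} of this pencil, $d_\xi\gZ_\times$ lies in the sum of the $l$ Kronecker blocks. By completeness, $d_\xi\gZ_\times+\g^\xi$ is maximal isotropic for $\pi_1$. Therefore $\pi_1$ vanishes on the sum $J$ of the Jordan blocks. Then $J$ has codimension $l$ in $\g^\xi$, and $\pi_0$ is non-degenerate on $J$. For $u,v\in\g^\xi$, one has $\pi_0(u,v)=(\xi_1,[u,v])$. Thus $\ind\g^\xi\le l$, and the reverse inequality is Vinberg's.
\end{rmk}

\section{The maximality of $\gZ_{\langle\h,\rr\rangle}$}\label{sect:max}

Let $\tZ$ be the algebra of all elements of $\gS(\g)$ that are algebraic over $\gZ_\times$. A derivation annihilating a subalgebra annihilates its algebraic closure. Hence $\tZ$ is commutative for all brackets $\{\,,\,\}_t$. As $\trdeg\gZ_\times=\bb(\g)$, every {\sf PC}-subalgebra containing $\gZ_\times$ lies in $\tZ$. Thus $\tZ$ is the unique maximal {\sf PC}-subalgebra containing $\gZ$.

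\begin{prop}\label{prop:closure}
The algebra $\tZ$ is factorial and is a finite $\gZ_\times$-module. The morphism $\Psi\colon\g\to\Spec\tZ$ is surjective and equidimensional. In particular, $\gZ$ is finitely generated.
\end{prop}
\begin{proof}
The field $\Quot\tZ$ is finite over $\Quot\gZ_\times$. Let $C$ be the integral closure of $\gZ_\times$ in it. This is a normal graded subalgebra of $\gS(\g)$, finite over $\gZ_\times$. Put $Y=\Spec C$. The fibre of $\Psi\colon\g\to Y$ through $0$ is $\cN$. The associated cone of any other fibre lies in $\cN$, so $\Psi$ is equidimensional by Proposition~\ref{prop:null}. By the same proposition, there is a subspace $E\subset\g$ of dimension $\bb(\g)$ with $E\cap\cN=\{0\}$. Then $E\to Y$ is finite, hence onto.

Suppose that $f\in\tZ\setminus C$. As $Y$ is normal, $1/f$ is regular and vanishes at some point of $Y$. This is impossible, because $f$ is regular at the preimages of that point. Thus $C=\tZ$.

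Let $D\subset Y$ be a prime divisor. Take an equation of a prime divisor in $E$ lying over $D$, and let $c\in C$ be its norm. Then $\operatorname{div}c=mD$ for some $m>0$. On the smooth locus of $Y$, the function $c$ is locally a unit times an $m$-th power. The preimage in $\g$ of the singular locus has codimension at least $2$. Hence $c=p^m$ with $p\in\gS(\g)$. Now $p\in\tZ$ and $D=\operatorname{div}p$.
\end{proof}

The next lemma makes it unnecessary to describe the singular divisors of the contractions.

\begin{lm}\label{lm:semi}
If the zero set of $p\in\tZ$ lies in $\g^*_{(0),\sing}\cup\g^*_{(\infty),\sing}$, then $p\in\gZ$.
\end{lm}
\begin{proof}
Each irreducible component of a singular set is stable under the corresponding connected group. Hence $p=p_0p_\infty$, where
\[
\{v,p_0\}_0=\chi_0(v)\,p_0,\qquad\{v,p_\infty\}_\infty=\chi_\infty(v)\,p_\infty\qquad(v\in\g)
\]
for some linear forms $\chi_0,\chi_\infty$ on $\g$. The abelian ideals act locally nilpotently, so $\chi_0(\rr)=0$ and $\chi_\infty(\h)=0$.

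Consider $\kappa(\xi)=\frac12(\xi,\xi)$. We have $d_\xi\kappa=\xi$, and $\{\kappa,\cdot\}_0=-\{\kappa,\cdot\}_\infty$ because $\kappa\in\gS(\g)^\g$. Since $\kappa,p\in\tZ$,
\[
0=\{\kappa,p\}_0(\xi)=\bigl(\chi_0(\xi)-\chi_\infty(\xi)\bigr)\,p(\xi).
\]
Thus $\chi_0=\chi_\infty$, and this form vanishes on $\h+\rr=\g$. Therefore $p_0\in\cz_0$ and $p_\infty\in\cz_\infty$.
\end{proof}

\begin{thm}\label{thm:max}
If $\gZ$ is a polynomial ring, then it is a maximal {\sf PC}-subalgebra and $\gS(\g)$ is a free $\gZ$-module.
\end{thm}
\begin{proof}
Suppose that the finite morphism $\rho\colon\Spec\tZ\to\Spec\gZ$ is ramified along a prime divisor $D$. Write $D=\operatorname{div}p$ and $\rho(D)=\operatorname{div}q$ with prime elements $p\in\tZ$ and $q\in\gZ$. Then $p^2$ divides $q$.

Let $\xi$ be a generic point of a component of $\{p=0\}\subset\g$. By equidimensionality, $\rho\Psi(\xi)$ is a generic point of $\rho(D)$. The differential of $q$ on $\Spec\gZ$ is nonzero there, whereas $d_\xi q=0$. Hence $\dim d_\xi\gZ<\bb(\g)$. By (Z2) and Lemma~\ref{lm:semi}, $p\in\gZ$. As $p$ vanishes on $\rho(D)$, it is divisible by $q$, and hence by $p^2$. This is absurd.

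By the purity of the branch locus, $\rho$ is \'etale. Both algebras are graded, so the fibre over the vertex is a single point. Thus $\rho$ has degree one and $\gZ=\tZ$. By Proposition~\ref{prop:null}, homogeneous free generators of $\gZ$ form a regular sequence in $\gS(\g)$. This gives freeness.
\end{proof}

\section{The Poisson centres of the contractions}\label{sect:centres}

Our aim here is to prove that, under suitable hypotheses, $\cz_0$ lies in the quotient field of $\gA$. This does not require knowing generators of $\cz_0$.

Consider a flag in $\bbk^\nu$ whose successive quotients have dimensions $\mu_1,\dots,\mu_s$. Put
\[
\phi(k)=\textstyle\sum_i\min(\mu_i,k),\qquad\det(\lambda-x)=\sum_d\sigma_d(x)\lambda^{\nu-d}.
\]

\begin{lm}\label{lm:det}
Suppose that $x\in\gt{gl}_\nu$ preserves the flag and acts on the $i$-th quotient by a scalar $z_i$. For $\gamma\in x+t\,\gt{gl}_\nu[[t]]$, the coefficient of $t^k$ in $\det(\lambda-\gamma)$ is divisible by the monic polynomial $\prod_i(\lambda-z_i)^{\max(\mu_i-k,0)}$ of degree $\nu-\phi(k)$.
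\end{lm}
\begin{proof}
The condition is closed, so we may assume that the $z_i$ are distinct, and then that $x$ is diagonal. Each term of the coefficient contains at least $\nu-k$ of the diagonal entries of $\lambda-x$.
\end{proof}

We realise the types $\mathsf A$, $\mathsf B$, $\mathsf C$ as $\gt{sl}_\nu$, $\gt{so}_\nu$ with $\nu$ odd, and $\gt{sp}_\nu$. The basic invariants are the $\sigma_d$ with $d\in\mathbb D$. Here $\mathbb D=\{2,\dots,\nu\}$ in type $\mathsf A$, and $\mathbb D$ consists of the even numbers in this range otherwise. A parabolic subalgebra is the stabiliser of a flag, which is self-dual in types $\mathsf B$ and $\mathsf C$.

The vanishing orders $c_d$ in the next proof were determined by Baraglia and Kamgarpour~\cite{BK}; for related results on parabolic contractions see~\cite{PY13}. We need a section of the corresponding map.

\begin{lm}\label{lm:arcs}
Let $\ma$ be reductive with simple ideals of types $\mathsf A$, $\mathsf B$, $\mathsf C$, and let $\q\subset\ma$ be parabolic. Put $X=\q^\nil+t\,\ma[[t]]$, and let $\bbk[X]$ be the polynomial ring in the Taylor coefficients of $\gamma\in X$. The subalgebra $\gC$ generated by the coefficients of all series $\Phi(\gamma)$, $\Phi\in\bbk[\ma]^\ma$, is algebraically closed in $\bbk[X]$.
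\end{lm}
\begin{proof}
It suffices to find an affine subspace $\Sigma\subset X$ such that restriction $\gC\to\bbk[\Sigma]$ is bijective. Indeed, then $\bbk[X]=\gC\oplus I$, where $I$ is the ideal of $\Sigma$. A nonzero element of $I$ algebraic over $\gC$ would satisfy an equation with nonzero constant term, and that term would lie in $\gC\cap I=0$. The existence of $\Sigma$ is clear for abelian $\ma$ and is preserved by direct sums. So let $\ma\subset\gt{gl}_\nu$ be simple.

For $d\in\mathbb D$, put $c_d=\min\{k\mid\phi(k)\ge d\}$. By Lemma~\ref{lm:det} with all $z_i=0$,
\begin{equation}\label{eq:orders}
\sigma_d(X)\subset t^{c_d}\bbk[[t]].
\end{equation}
Choose a basis of weight vectors adapted to the flag, and real numbers $\frac12>\theta_1>\dots>\theta_s>-\frac12$. In type $\mathsf A$ we take them nonzero, and otherwise we require $\theta_{s+1-i}=-\theta_i$. Then $X$ consists of the elements of $\ma((t))$ whose $(i,j)$-block involves only powers $t^k$ with $k+\theta_i-\theta_j>0$.

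Let $\varepsilon=\frac12$ in type $\mathsf C$ and $\varepsilon=0$ otherwise. The set
\[
(\theta_i+\varepsilon+\mathbb Z)\cap(-\mu_i/2,\mu_i/2)
\]
has exactly $\mu_i$ elements. Use them to label the basis vectors of the $i$-th block, giving opposite labels to dual vectors in types $\mathsf B$ and $\mathsf C$. Reorder the basis so that the labels are $w_1>\dots>w_\nu$. Consider the diagonal matrix that multiplies the vector with label $w$ in the $i$-th block by $t^{\theta_i+\varepsilon-w}$. Conjugation by it preserves $\ma((t))$ and the $\sigma_d$. After this conjugation, $X$ consists of the elements whose $(a,b)$-entry involves only powers $t^k$ with $k+w_a-w_b>0$. In particular, $X$ contains the sum $e$ of the upper triangular simple root vectors.

For $d\in\mathbb D$, let $w_a,\dots,w_{a+d-1}$ be the $d$ labels nearest to $0$, the negative one being preferred in a tie. The interval $[-k/2,k/2)$ contains exactly $\phi(k)$ labels. Hence $w_a-w_{a+d-1}<c_d$. Let $f_d\in\ma$ be a root vector with nonzero $(a+d-1,a)$-entry; it exists in type $\mathsf B$ because $d$ is even. Then
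\[
\Sigma=\bigl\{e+\textstyle\sum_{d\in\mathbb D}u_df_d\ \big|\ u_d\in t^{c_d}\bbk[[t]]\bigr\}\subset X .
\]
The principal grading shows that, on $\Sigma$,
\[
\sigma_d=-\tr(e^{d-1}f_d)\,u_d+(\text{a polynomial in the $u_{d'}$ with $d'<d$}).
\]
The matrix $e^{d-1}$ lies in $\ma$ and has a nonzero $(a,a+d-1)$-entry, so the trace is nonzero. Together with~\eqref{eq:orders}, this shows that $(\sigma_d)$ maps $\Sigma$ isomorphically onto $\prod_d t^{c_d}\bbk[[t]]$, as required.
\end{proof}

\begin{prop}\label{prop:centre}
Suppose that $n_1=0$, or that all simple ideals of $\ma_1$ are of types $\mathsf A$, $\mathsf B$, $\mathsf C$. Then $\cz_0\subset\Quot\gA$. The symmetric statement holds for $\cz_\infty$.
\end{prop}
\begin{proof}
Take $p\in\cz_0$. By (Z3), after multiplying $p$ by a nonzero element of $\cz^\bullet$, we may assume that it is integral over $\cz^\bullet$. Let $\gF_x\subset\gS(\g)$ be generated by the functions $F_{j,k}(x,\cdot)$. We claim that
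\begin{equation}\label{eq:claim}
p_x\in\gF_x\quad\text{for generic }x\in V_1.
\end{equation}
Granting this, consider the monomials in the $F_{j,k}(x,y)$, $k\ge1$, of degree at most $\deg p$ in $y$, as functions on $V_1\times\g$. Choose among them a maximal family $(m_i)$ that is linearly independent over $\bbk(V_1)$. By~\eqref{eq:claim},
\begin{equation}\label{eq:expand}
p_x(y)=\textstyle\sum_i c_i(x)\,m_i(x,y)
\end{equation}
with unique $c_i\in\bbk(V_1)$. Uniqueness and~\eqref{eq:px} show that the $c_i$ are $H$-invariant. Hence $c_i\in\Quot\gK_1$ by (K2). Restricting to $y\in V_2$, we get $p\in\Quot\gA$.

It remains to prove~\eqref{eq:claim}. If $n_1=0$, then $x$ is regular and $p_x\in\gS(\g^x)$. This algebra is generated by the elements $d_xF_j=F_{j,1}(x,\cdot)$, and we are done.

In the second case, use the notation of (K3) and Lemma~\ref{lm:arcs}. By~\eqref{eq:px}, $p_x$ is an element of $\gS(\ma)$ invariant under $A{\cdot}H^x=Q^n$. Therefore the formula
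\[
\tilde p\bigl(g{\cdot}(n+ty+t^2y'+\cdots)\bigr)=p_x(y),\qquad g\in Q,
\]
defines a regular function on the open subset $Q{\cdot}n+t\,\ma[[t]]$ of $X$. The map $p\mapsto\tilde p$ is an algebra homomorphism on $\cz_0$. If $F^\bullet$ has degree $k$ in $\xi_2$, then
\[
F(x+ty+t^2y'+\cdots)=t^k(F^\bullet)_x(y)+O(t^{k+1}).
\]
Hence the image of $F^\bullet$ is the coefficient of $t^k$ in $F(a+\gamma)$, which belongs to $\gC$. It follows that $\tilde p$ is integral over $\gC$. So it is regular on $X$, and $\tilde p\in\gC$ by Lemma~\ref{lm:arcs}.

Now let $y\in\g$. Since $\ad x$ is invertible on $\ma^\perp$, successive approximation gives an element of $G(\bbk[[t]])$ that takes $x+ty$ to $a+\gamma_y$, where
\[
\gamma_y=n+t\bar y+\cdots\in X
\]
and $\bar y$ is the orthogonal projection of $y$ to $\ma$. The map $\ma/\!\!/M\to\g/\!\!/G$ is \'etale at the image of $a$. Hence every $M$-invariant is, at that point, a formal power series in the functions $F_j-F_j(a)$. As $F_j(a+\gamma_y)=F_j(x+ty)$, each element of $\gC$ evaluated at $\gamma_y$ is a function of $y$ belonging to $\gF_x$. In particular, this holds for $\tilde p(\gamma_y)=p_x(\bar y)=p_x(y)$.
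\end{proof}

\section{The polynomiality of $\gZ_{\langle\h,\rr\rangle}$}\label{sect:poly}

Both theorems of this section rest on the following observation.

\begin{lm}\label{lm:crit}
Suppose that $\gA$ can be generated by $\bb(\g)$ elements and that $\cz_0,\cz_\infty\subset\Quot\gA$. Then $\gZ=\gA$, and this is a polynomial ring and a maximal {\sf PC}-subalgebra.
\end{lm}
\begin{proof}
Since $\trdeg\gA=\bb(\g)$, the algebra $\gA$ is polynomial. The algebra $\gZ$ lies in $\Quot\gA$ by (Z1), and it is integral over $\gA$ by Proposition~\ref{prop:closure}. Thus $\gZ=\gA$, and Theorem~\ref{thm:max} applies.
\end{proof}

\begin{thm}\label{thm:regular}
Suppose that $r_1+r_2=l$ or, equivalently, that $\h^\perp$ and $\rr^\perp$ contain regular elements. Then $\gZ$ is freely generated by the elements~\eqref{eq:gens} and is a maximal {\sf PC}-subalgebra.
\end{thm}
\begin{proof}
Here $n_1=n_2=0$. Combine Proposition~\ref{prop:centre} and Lemma~\ref{lm:crit}.
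\end{proof}

\begin{ex}
(1) If $\h$ is solvable, then $\h^\perp$ contains the nilradical of a Borel subalgebra. Thus the theorem applies to all non-degenerate splittings with two solvable summands. It also applies to the splittings $\g=\h\oplus\g_0$ of~\cite[Remark~6.3]{PY21}, attached to the involutions whose $(-1)$-eigenspace contains a regular element. In particular, $\gZ_{\langle\be,\g_0\rangle}$ and the algebra of the Manin triple are maximal. The inner involutions of $\gt{sl}_{2n+1}$ and $\mathsf E_6$ of this kind are included, although $\h$ has no good generating system there~\cite{PY26}.

(2) The equality $r_1+r_2=l$ can fail. In $\gt{sl}_4$, take $\h=\te\oplus[\ut,\ut]$, and let $\rr\simeq\gt{gl}_3$ be the centraliser of the matrix with all entries equal to $1$. Both are spherical, of dimensions $6$ and $9$. All row and column sums of an element of $\rr$ coincide, which gives $\h\cap\rr=0$. The matrices in $\rr^\perp$ have rank at most $2$, so none of them is regular.
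\end{ex}

In general, we have to remove $n_1+n_2$ entries from the list~\eqref{eq:gens}. The required relations will be found on $\z(\el_i)+\p_i^\nil$ and then transferred to $V_i$.

\begin{lm}\label{lm:trace}
Suppose that $F_{j,k}(x,y)=\sum_{i\in I}c_i(z)F_{i,k}(x,y)$ for all $z\in\z(\el_1)$, $x\in z+\p_1^\nil$, and $y\in\g$, where $c_i\in\bbk[\z(\el_1)]$. Then $F_{j,k}\in\sum_{i\in I}\gK_1F_{i,k}$ in $\gS(\g)$.
\end{lm}
\begin{proof}
The set of pairs $(x,z)\in V_1\times\z(\el_1)$ with $x\in G{\cdot}(z+\p_1^\nil)$ is closed, because $G/P_1$ is complete. It is finite over $V_1$, because $x$ and $z$ have the same $G$-invariants, and it maps onto $V_1$ by (K1). Choose an irreducible component $V'$ dominating $V_1$. It is $H$-stable, and the given identity holds on $V'\times\g$. Apply the trace of $\bbk(V')/\bbk(V_1)$. The traces of the $c_i(z)$ are $H$-invariant and integral over $\bbk[V_1]$, so they lie in $\gK_1$.
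\end{proof}

\begin{thm}\label{thm:ABC}
Suppose that all simple ideals of $\g$ are of types $\mathsf A$, $\mathsf B$, $\mathsf C$, or that $\g$ is of type $\mathsf D_4$, $\mathsf F_4$, or $\mathsf G_2$. Then, for every non-degenerate $2$-splitting, $\gZ$ is freely generated by a subset of~\eqref{eq:gens} and is a maximal {\sf PC}-subalgebra.
\end{thm}
\begin{proof}
We verify the hypotheses of Lemma~\ref{lm:crit}.

\textbullet\ \emph{Types $\mathsf A$, $\mathsf B$, $\mathsf C$.} Proposition~\ref{prop:centre} applies to both contractions. The basic invariants and the numbers $n_i$ split according to the simple ideals, so we count redundant generators for one ideal $\g'\subset\gt{gl}_\nu$ at a time. Let $\phi_1,\phi_2$ be the functions attached to the flags of $\p_1\cap\g'$ and $\p_2\cap\g'$.

Let $d\in\mathbb D$ and $k\ge1$ satisfy $d>\phi_1(k)$; then $k<d$. Lemmas~\ref{lm:det} and~\ref{lm:trace} express $\sigma_{d,k}$ as a $\gK_1$-linear combination of the $\sigma_{d',k}$ with $d'\le\phi_1(k)$. In type $\mathsf A$, the number of such pairs $(d,k)$ is
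\[
\textstyle\sum_{k\ge1}(\nu-\phi_1(k))=\sum_i\binom{\mu_i}2 .
\]
In types $\mathsf B$ and $\mathsf C$, it is the sum over $k\ge1$ of $(\nu-\phi_1(k))/2$, rounded down and up, respectively. A pair of dual blocks of size $\mu$ contributes $\binom\mu2$, and a middle block of size $2m+1$ or $2m$ contributes $m^2$. In each case the total is the number of positive roots of $\el_1\cap\g'$.

The symmetric relations concern the $\sigma_{d,k}$ with $d>\phi_2(d-k)$. By induction on $d$, all these generators can be omitted simultaneously. We have therefore removed $n_1+n_2$ entries, provided that no pair $(d,k)$ is counted twice.

Suppose that $d=k+k'$ exceeds both $\phi_1(k)$ and $\phi_2(k')$. By symmetry, assume that $k\ge k'$. Then $\phi_1(k)<\min(\nu,2k)$, so exactly one block of the first flag has size $\mu>k$. Hence $\nu-\mu+k=\phi_1(k)<k+k'$. As $\phi_2(k')<\nu$, the second flag has a block of size $\mu'>k'$. Thus $\mu+\mu'\ge\nu+2$. By (K1), for every $\xi\in\g$, the $\g'$-components of $\xi_1$ and $\xi_2$ have eigenspaces of dimension at least $\mu$ and $\mu'$. So every element of $\g'$ has an eigenspace of dimension at least $2$, which is false.

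\textbullet\ \emph{Types $\mathsf D_4$, $\mathsf F_4$, $\mathsf G_2$.} Since $r_i\le l-\rk[\el_i,\el_i]$, Eq.~\eqref{eq:ranks} gives
\[
\textstyle\sum_{i=1,2}\bigl(n_i+\rk[\el_i,\el_i]\bigr)\le l\le4 .
\]
Hence $\el_i$ is of type $n_i\mathsf A_1$ and $n_1+n_2\le l/2$. Also $r_i\ge n_i$ by~\eqref{eq:ranks}. If $n_i>0$, then $\ma_i$ is therefore a proper Levi subalgebra. Thus Proposition~\ref{prop:centre} applies to both contractions.

Assume that $n_1>0$. Put $\z=\z(\el_1)$ and $m=\dim\z=l-n_1$. We claim that, for a suitable choice of basic invariants, $F_1,\dots,F_m$ are algebraically independent on $\z$, and that the roots cut out exactly $\sum_{j\le m}(d_j-1)$ hyperplanes in $\z$.

For $n_1=1$, any choice will do, because the nonzero common zeros of $F_1,\dots,F_{l-1}$ in $\te$ are regular~\cite{Ko59}. The numbers of hyperplanes are $7=1+3+3$, $13=1+5+7$, and $1$ for $\mathsf D_4$, $\mathsf F_4$, and $\mathsf G_2$. For $n_1=2$, we have $n_2=0$, and up to automorphisms there are two cases. We use the standard coordinates $x_i$ on $\te$.
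\begin{itemize}
\item[--] In $\mathsf D_4$, $\z=\{(a,b,0,0)\}$. There are $4$ lines, given by $a$, $b$, $a\pm b$. Take $F_1=\sum x_i^2$ and $F_2=\sum x_i^4$.
\item[--] In $\mathsf F_4$, $\z=\{(a,b,b,0)\}$. There are $6$ lines, given by $a$, $b$, $a\pm b$, $a\pm2b$. Take $F_1=\sum x_i^2$, and let $F_2$ be the sum of the sixth powers of the positive long roots. Then $F_2/F_1^3$ equals $6$ at $(1,0,0,0)$ and $9$ at $(0,1,1,0)$.
\end{itemize}
This proves the claim. We now argue as in Saito's criterion~\cite{Sa}. The maps $z\mapsto d_zF_j$ are vector fields on $\z$ tangent to all these hyperplanes. So the determinant of any $m$ of them is divisible by the product of the equations of the hyperplanes. For the first $m$ fields, it is a nonzero scalar multiple of that product. By Cramer's rule, $d_zF_j=\sum_{i\le m}c_{ij}(z)\,d_zF_i$ with polynomial $c_{ij}$.

For generic $z$, the set $z+\p_1^\nil$ is the $P_1$-orbit of $z$. Hence $d_xF_j=\sum_{i\le m}c_{ij}(z)\,d_xF_i$ for all $z\in\z$ and $x\in z+\p_1^\nil$. By Lemma~\ref{lm:trace}, the $F_{j,1}$ with $j>l-n_1$ are $\gK_1$-linear combinations of the other $F_{i,1}$. The symmetric statement holds for the $F_{j,d_j-1}$ with $j>l-n_2$. All the omitted elements have degree at least $4$. They are therefore distinct, and none of them occurs in the expression for another.
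\end{proof}

\section{A non-maximal subalgebra in types $\mathsf D$ and $\mathsf E$}\label{sect:DE}

Let $\g$ be of type $\mathsf D_l$ with $l\ge5$, or of type $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$. It has a Levi subalgebra $\gt k=\gt{so}_{10}\oplus\gt c$ with centre $\gt c$. The standard inclusions $\gt{gl}_3\oplus\gt{gl}_2\subset\gt{gl}_5\subset\gt{so}_{10}$ give a smaller Levi subalgebra $\es=\gt{gl}_3\oplus\gt{gl}_2\oplus\gt c$. Write $\g=\n\oplus\es\oplus\n_-$, where $\n$ and $\n_-$ are opposite nilradicals, and put $N=\exp\n$. With $E_{11}\in\gt{gl}_2$, set
\begin{equation}\label{eq:example}
\h=\gt{sl}_3\oplus\bbk E_{11}\oplus\n,\qquad
\rr=\{(\operatorname{diag}(B,0),B)\mid B\in\gt{gl}_2\}\oplus\gt c\oplus\n_- .
\end{equation}
The subalgebras $\h\cap\es$ and $\rr\cap\es$ are complementary in $\es$. The first is clearly spherical in $\es$. The second is spherical because the branching from $GL_3$ to $GL_2$ is multiplicity free. By the Bruhat decomposition, $\h$ and $\rr$ are spherical in $\g$. Thus~\eqref{eq:example} is a non-degenerate $2$-splitting.

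\begin{thm}\label{thm:DE}
For the $2$-splitting~\eqref{eq:example}, the algebra $\gZ$ is neither polynomial nor a maximal {\sf PC}-subalgebra.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:max}, it suffices to find an element of $\tZ\setminus\gZ$. We have
\begin{gather*}
V_1=W\oplus\n,\quad\text{where}\quad W=\{(aI_3,B,c)\in\es\mid B_{11}=0\},\\
V_2=\{(Y,-Y',0)\in\es\mid Y\in\gt{gl}_3\}\oplus\n_-,
\end{gather*}
where $Y'$ is the upper left $2\times2$ corner of $Y$. For generic $x\in W$, we have $\g^x\subset\es$, $N{\cdot}x=x+\n$, and $\h^x=\gt{sl}_3$. Hence restriction to $W$ identifies $\gK_1$ with $\bbk[a,\tr B,\delta]\otimes\bbk[\gt c]$, where $\delta=\det B$.

\emph{Step 1: $\cz_\infty\subset\gA$.} The space $V_2$ contains a regular nilpotent element $e$ of $\g$, namely a sum of negative simple root vectors. Let $p\in\cz_\infty$ be bi-homogeneous. As in the first case of Proposition~\ref{prop:centre}, it has an expansion~\eqref{eq:expand} with $x\in V_2$, in which the $m_i$ are distinct monomials in the $d_xF_j$ and the $c_i\in\Quot\gK_2$ are homogeneous. The $m_i(e,\cdot)$ are linearly independent, so each $c_i$ is regular at $e$.

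Write $c_i=u/v$ with coprime homogeneous $u,v\in\gK_2$. By (K2), they remain coprime in $\bbk[V_2]$, whence $v(e)\ne0$. But $e\in\cN$, and homogeneous elements of $\tZ$ of positive degree vanish on $\cN$ by Proposition~\ref{prop:closure}. So $v$ is constant and $p\in\gA$.

\emph{Step 2: elements of degree one in $\xi_2$.} Let $\gM$ be the $\gK_1$-module generated by the maps $V_1\to\g$, $x\mapsto d_xF_j$. Its elements are $N$-equivariant, map $W$ into $\es$, and are determined by their restrictions to $W$. Suppose that $\psi\colon V_1\to\g$ is a polynomial map with $a\psi\in\gM$, and put
\[
p_\psi(\xi)=(\psi(\xi_1),\xi_2).
\]
Then $ap_\psi\in\gA$, so $p_\psi\in\tZ$. We claim that $p_\psi\in\gZ$ implies $\psi\in\gM$.

Grade $\gS(\g)$ by the degree in $\xi_2$. The part of $\cz_0$ of degree $0$ is $\gK_1$. Its part of degree $1$ is zero by~\eqref{eq:px}, since $\gt{sl}_3$ has no linear invariants. By Step~1, the part of $\gZ$ of degree $1$ is thus spanned over $\gK_1$ by the $F_{j,1}$ and the linear elements of $\gK_2$. The latter vanish on $[\rr,V_2]$. This space contains $[\te,\n_-]=\n_-$, because $\te=(\te\cap\rr)\oplus(\te\cap V_2)$ and $\n_-\subset\rr\cap V_2$.

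So if $p_\psi\in\gZ$, there is $m\in\gM$ such that the values of $\psi-m$ are orthogonal to $\n_-$. By equivariance, these values also lie in $\es\oplus\n$. They therefore form an $N$-stable subset of $\es$, and so they commute with $\n$. As $\g$ is simple, $\es$ acts faithfully on $\n$. Hence $\psi=m$.

\emph{Step 3: construction of $\psi$.} Let $\gM'$ be the $\gK_1$-module of maps $W\to\gt k$ generated by the differentials of the basic invariants of $\gt k$. Put $\Delta(x)=\det(\ad x|_{\gt k^\perp})$ for $x\in\gt k$. The Jacobian of the $F_j|_{\gt k}$ with respect to those invariants restricts on $\te$ to the product of the positive roots outside $\gt k$, up to a nonzero scalar. Hence it divides $\Delta$, and
\[
\Delta\gM'\subset\gM|_W\subset\gM'.
\]
Let $X$ be the $\gt{so}_{10}$-component of $x\in W$. Then $\gM'$ is generated by the constants in $\gt c$, by $X,X^3,X^5,X^7$, and by $\operatorname{Pf}(X)X^{-1}=\pm a^3\delta X^{-1}$. For generic $x$, the minimal polynomial of $X$ is
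\[
(\lambda^2-a^2)\bigl(\lambda^4-\tr(B^2)\lambda^2+\delta^2\bigr).
\]
Thus $X^7$ is redundant and $X^5$ can be replaced by $a^2\delta^2X^{-1}$. Writing $(a,\delta)$ for the ideal of $\gK_1$ generated by $a$ and $\delta$, we obtain
\[
\gM'=\gK_1\gt c\ \oplus\ \gK_1X\ \oplus\ \gK_1X^3\ \oplus\ (a,\delta)\cdot a^2\delta X^{-1}.
\]
Choose $m,m'\in\gM$ with $m|_W=\Delta a^2\delta^2X^{-1}$ and $m'|_W=\Delta a^3\delta X^{-1}$. Then $am=\delta m'$ on $W$, and hence on $V_1$. As $a$ and $\delta$ are coprime in $\bbk[V_1]$, the map $\psi=m'/a$ is polynomial. Its restriction to $W$ is $\Delta\cdot a^2\delta X^{-1}$. Now $\Delta\notin(a,\delta)$, because $\Delta$ is nonzero at a generic point of $\gt c$. So $\psi\notin\gM$, and $p_\psi\in\tZ\setminus\gZ$ by Step~2.
\end{proof}

Theorems~\ref{thm:ABC} and~\ref{thm:DE} together cover all simple Lie algebras, and they give the criterion stated in the abstract.

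\begin{rmk}
For $\g=\gt{so}_{10}$, the missing element is the component of the Pfaffian of degree one in $\xi_2$, divided by the linear function $a$. We do not know whether the maximal {\sf PC}-subalgebra $\tZ$ is a polynomial ring for every non-degenerate $2$-splitting.
\end{rmk}

\begin{thebibliography}{PY26}

\bibitem[BK]{BK} D.~Baraglia and M.~Kamgarpour, On the image of the parabolic Hitchin map, \emph{Q. J. Math.} \textbf{69} (2018); arXiv:1703.09886.

\bibitem[BKV]{BKV} D.~Baraglia, M.~Kamgarpour, and R.~Varma, Complete integrability of the parahoric Hitchin system, \emph{Int. Math. Res. Not.} (2019), 6499--6528.

\bibitem[Bo]{Bo} A.~Bolsinov, Compatible Poisson brackets on Lie algebras and the completeness of families of functions in involution, \emph{Math. USSR-Izv.} \textbf{38} (1992), 69--90.

\bibitem[BoK]{BoK} W.~Borho and H.~Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen, \emph{Comment. Math. Helv.} \textbf{54} (1979), 61--104.

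\bibitem[Br]{Br} M.~Brion, Quelques propri\'et\'es des espaces homog\`enes sph\'eriques, \emph{Manuscripta Math.} \textbf{55} (1986), 191--198.

\bibitem[CM]{CM} J.-Y.~Charbonnel and A.~Moreau, The index of centralizers of elements of reductive Lie algebras, \emph{Doc. Math.} \textbf{15} (2010), 387--421.

\bibitem[dG]{dG} W.~de Graaf, Computing with nilpotent orbits in simple Lie algebras of exceptional type, \emph{LMS J. Comput. Math.} \textbf{11} (2008), 280--297.

\bibitem[Gi]{Gi} V.~Ginzburg, The global nilpotent variety is Lagrangian, \emph{Duke Math. J.} \textbf{109} (2001), 511--519.

\bibitem[Kn]{Kn} F.~Knop, Weylgruppe und Momentabbildung, \emph{Invent. Math.} \textbf{99} (1990), 1--23.

\bibitem[K59]{Ko59} B.~Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, \emph{Amer. J. Math.} \textbf{81} (1959), 973--1032.

\bibitem[K63]{Ko63} B.~Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} \textbf{85} (1963), 327--404.

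\bibitem[PY13]{PY13} D.~Panyushev and O.~Yakimova, Parabolic contractions of semisimple Lie algebras and their invariants, \emph{Selecta Math.} \textbf{19} (2013), 699--717.

\bibitem[PY20]{PY20} D.~Panyushev and O.~Yakimova, Poisson-commutative subalgebras and complete integrability on non-regular coadjoint orbits and flag varieties, \emph{Math. Z.} \textbf{295} (2020), 101--127.

\bibitem[PY21]{PY21} D.~Panyushev and O.~Yakimova, Compatible Poisson brackets associated with $2$-splittings and Poisson commutative subalgebras of $\gS(\g)$, \emph{J. London Math. Soc.} \textbf{103} (2021), 1577--1595; arXiv:2009.05271.

\bibitem[PY26]{PY26} D.~Panyushev and O.~Yakimova, Horospherical splittings of $\g$ and related Poisson commutative subalgebras of $\gS(\g)$, arXiv:2603.04929.

\bibitem[Sa]{Sa} K.~Saito, Theory of logarithmic differential forms and logarithmic vector fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA} \textbf{27} (1980), 265--291.

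\bibitem[Th]{Th} R.\,C.~Thompson, Pencils of complex and real symmetric and skew matrices, \emph{Linear Algebra Appl.} \textbf{147} (1991), 323--371.

\bibitem[Ti]{Ti} D.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\bibitem[Vi]{Vi} E.\,B.~Vinberg, Complexity of actions of reductive groups, \emph{Funct. Anal. Appl.} \textbf{20} (1986), 1--11.

\bibitem[Ya]{Ya} O.~Yakimova, The index of centralizers of elements in classical Lie algebras, \emph{Funct. Anal. Appl.} \textbf{40} (2006), 42--51.

\end{thebibliography}
\end{document}
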